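\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\qed}{\hfill\rule{5pt}{5pt}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\title{\sf Relations in the Centre of $\cU_q(sl(2|1))$ at Roots of Unity:\\
a Proof without Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When $q$ is a root of unity of odd order $l$, the Casimir operators of
$\cU_q(sl(2|1))$ are tied by polynomial relations to the $l$-th powers of the
even generators. Abdesselam, Arnaudon and Bauer obtained these relations by
constructing a complete set of irreducible representations. In this paper, we
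give a short proof which uses no representation. The centre is mapped to
$\cU_q(gl(2))$ by dropping the terms that contain odd generators, and a
one-line computation shows that nothing is lost. The relations, and the fact
that there are no others, are then read off from Laurent polynomials. We also
correct the normalisation of the main relation.
\end{abstract}

\section{Introduction\label{sect:intro}}

At a root of unity, a quantum enveloping algebra has two kinds of central
elements: the deformed Casimir operators, and suitable powers of the generators
\cite{DK}. The relation between the two kinds was found by Kerler \cite{Ker}
for $\cU_q(sl(2))$, and relations for $\cU_q(sl(N))$ were given in \cite{AB1}.

The superalgebra $sl(2|1)$ has an infinite family of Casimir operators,
computed in \cite{ABP} and deformed in \cite{ACF}. Their relations at roots of
unity are the main result of Abdesselam, Arnaudon and Bauer
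\cite[Proposition 1]{AAB}, whose proof is the only one we know of. It
constructs the periodic representations of dimension $4l$, shows that they
separate the elements of the algebra by examining sixteen components, and
evaluates the relation on them.

For Lie superalgebras, and for their deformations at generic $q$, a relation
in the centre can be checked on its Harish-Chandra image (see
\cite{Gor,LWY}). At a root of unity this fails, since the projection on the
Cartan subalgebra kills the central elements $e_1^l$ and $f_1^l$.

Our goal is to show that the projection on the whole even subalgebra does the
job, for an elementary reason. A non-zero two-sided ideal contains an element
$FaE$, where $a\neq0$ is in $\cU_q(gl(2))$, and $E$ and $F$ are the products of
the two odd raising and the two odd lowering operators. It then contains
$(EF)a(EF)$, whose projection is not zero. This argument replaces sections 3,
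4.2, 4.3, 5 and 6 of \cite{AAB}; their classification of representations is
neither used nor reproved here. We also prove two points that are only stated
or sketched in \cite{AAB}: the binomial identity behind the main relation, and
the absence of further relations.

The ingredients have a history. The product $EF$ is the usual test for the
simplicity of an induced module, due to Kac \cite{Kac} and used for quantum
superalgebras in \cite{ZhangRB,ZhangC}. Multiplying by odd generators until the
top exterior degree is reached is a standard device, found for instance in
\cite[section 6]{AAB} and \cite{Gor}. Related results for undeformed
superalgebras are the primeness criterion of Bell \cite{Bell} and the
completeness theorem of Letzter and Musson \cite{LM}.

In section \ref{sect:def}, we fix the notation and state the result. Section
\ref{sect:gl2} contains the relation in $\cU_q(gl(2))$, and section
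\ref{sect:proj} the projection. The proof is completed in section
\ref{sect:proof}. The main relation, as printed in the arXiv version of
\cite{AAB}, has errors of normalisation and does not hold literally. We prove
the corrected formula, and compare the two in the Appendix.

\section{The superalgebra $\cU_q(sl(2|1))$ and its central elements
\label{sect:def}}

Let $q$ be a root of unity of odd order $l\geq3$, and put $\kappa=q-q^{-1}$ and
$[x]=(q^x-q^{-x})/\kappa$. The complex superalgebra $\cU=\cU_q(sl(2|1))$ has
even generators $k_1^{\pm1}=q^{\pm h_1}$, $k_2^{\pm1}=q^{\pm h_2}$, $e_1$,
$f_1$ and odd generators $e_2$, $f_2$. With $a_{11}=2$, $a_{12}=a_{21}=-1$ and
$a_{22}=0$, its defining relations are
\begin{gather*}
k_1k_2=k_2k_1,\qquad k_ie_jk_i^{-1}=q^{a_{ij}}e_j,\qquad
k_if_jk_i^{-1}=q^{-a_{ij}}f_j,\\
e_1f_1-f_1e_1=[h_1],\qquad e_2f_2+f_2e_2=[h_2],\qquad
e_1f_2=f_2e_1,\qquad e_2f_1=f_1e_2,\\
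e_2^2=f_2^2=0,\qquad e_1e_3=q\,e_3e_1,\qquad f_1f_3=q\,f_3f_1,
\end{gather*}
where $e_3=e_1e_2-q^{-1}e_2e_1$ and $f_3=f_2f_1-qf_1f_2$. Substituting these
two expressions gives the remaining commutation rules:
\begin{gather}
e_3^2=f_3^2=0,\qquad e_2e_3=-q\,e_3e_2,\qquad f_2f_3=-q\,f_3f_2,
\label{eq:ext}\\
e_3f_1-f_1e_3=-e_2k_1^{-1},\qquad e_1f_3-f_3e_1=-qf_2k_1,
\label{eq:mixed}\\
e_3f_3+f_3e_3=[h_1+h_2],\quad e_3f_2+f_2e_3=k_2e_1,\quad
e_2f_3+f_3e_2=f_1k_2^{-1}.
\label{eq:odd}
\end{gather}

Let $\cU_0=\cU_q(gl(2))$ be the subalgebra generated by $e_1$, $f_1$ and
$\cH=\CC[k_1^{\pm1},k_2^{\pm1}]$. We use two standard facts.
\begin{itemize}
\item The Poincar\'e--Birkhoff--Witt (PBW) theorem \cite{Yam,ZhangRB}: the
monomials
\[
f_2^{\rho}f_3^{\sigma}\;f_1^{r}k_1^{i}k_2^{j}e_1^{s}\;
e_3^{\sigma'}e_2^{\rho'}
\qquad(\rho,\sigma,\rho',\sigma'\in\{0,1\},\ \ r,s\in\NN,\ \ i,j\in\ZZ)
\]
form a basis of $\cU$.\footnote{The theorem is often stated for an
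indeterminate $q$. The rules above show that the monomials span the algebra
defined over $\CC[q^{\pm1},(q^4-1)^{-1}]$. They are therefore a basis over this
ring, and remain a basis at every value of $q$ with $q^4\neq1$.}
\item The algebra $\cU_q(sl(2))$ is a domain \cite[chapter VI]{Kas}. Hence so
is $\cU_0$, which is a ring of skew Laurent polynomials in $k_2$ over it.
\end{itemize}

Set
\[
K=qk_1k_2^2,\qquad D=[h_2][h_1+h_2+1]-f_1e_1 .
\]
The Casimir operators of \cite{ACF}, written in the present generators and
multiplied by $\kappa^2$, are the central elements
\begin{align}
\cC_p=-\kappa^2K^{2p-1}\Big\{D
&+f_2e_2\big(q^{1-2p}[h_1+h_2]-[h_1+h_2+1]\big)\nonumber\\
&+f_3e_3\big(q^{1-2p}[h_2-2]-[h_2-1]\big)\nonumber\\
&+\kappa q^{-1-p}[p]\,f_3e_2e_1k_2
 +\kappa q^{2-p}[p-1]\,f_1f_2e_3k_2^{-1}\nonumber\\
&+\kappa^2q^{1-2p}[p][p-1]\,f_2f_3e_3e_2\Big\},\qquad p\in\ZZ.
\label{eq:cas}
\end{align}
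The operators of \cite{AAB} are $-q^{1-2p}\cC_p$. All that will matter about
the terms after $D$ is that each of them ends with $e_2$ or $e_3$, followed by
an element of $\cU_0$. The powers $z_i=k_i^l$, $x_1=e_1^l$ and $y_1=f_1^l$ are
central as well. As in \cite{AAB}, these known central elements are the
starting point, and the problem is to find their relations.

\begin{prop}\label{prop:main}
Define
\[
\cP_l(\cC_1,\dots,\cC_l)=(\cC_1+1)^l-1+
\sum_{\substack{m\geq2,\ n\geq0\\ m+n\leq l}}
\frac{l}{m-1}\binom{m+n-1}{n+1}\binom{l-m}{n}\,\cC_m\cC_1^n .
\]
The following relations hold in $\cU$:
\begin{gather}
\cC_{p_1}\cC_{p_2}=\cC_{p_3}\cC_{p_4}\qquad\text{if }\ p_1+p_2=p_3+p_4,
\label{eq:R1}\\
\cC_{p+l}=z_1^2z_2^4\,\cC_p,\qquad \cC_{p+1}^l=z_1^2z_2^4\,\cC_p^l,
\label{eq:R2}\\
\cP_l(\cC_1,\dots,\cC_l)=(1-z_1^2z_2^2)(z_2^2-1)
+\kappa^{2l}z_1z_2^2\,y_1x_1 .
\label{eq:R3}
\end{gather}
They generate the ideal of all polynomial relations among $x_1$, $y_1$ and the
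$\cC_p$ with coefficients in $\CC[z_1^{\pm1},z_2^{\pm1}]$.
\end{prop}

The last assertion also holds with coefficients in $\CC[z_1,z_2]$; see Remark 2.

\section{The even subalgebra at roots of unity\label{sect:gl2}}

The Casimir operator $\Omega=qk_1+q^{-1}k_1^{-1}+\kappa^2f_1e_1$ is central in
$\cU_0$, and
\begin{equation}
\kappa^2D=K+K^{-1}-\Omega .
\label{eq:D}
\end{equation}
Writing $f_1^{n+1}e_1^{n+1}=f_1^n(f_1e_1)e_1^n$, we get by induction
\begin{equation}
\kappa^{2n}f_1^ne_1^n=\prod_{j=0}^{n-1}
\big(\Omega-q^{2j+1}k_1-q^{-2j-1}k_1^{-1}\big).
\label{eq:prod}
\end{equation}
The left hand sides are linearly independent over $\cH$ by the PBW theorem,
and the right hand sides are monic of degree $n$ in $\Omega$. So $\cH[\Omega]$
is a polynomial ring over $\cH$. We embed it in the Laurent polynomial ring
$\cH[\xi^{\pm1}]$ by setting $\Omega=\xi+\xi^{-1}$.

The next lemma is the relation of \cite{Ker}. We include its usual proof
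(compare \cite{AB2}).

\begin{lemma}\label{lem:gl2}
$\xi^l+\xi^{-l}=z_1+z_1^{-1}+\kappa^{2l}y_1x_1$.
\end{lemma}
{\bf Proof:} Take $n=l$ in (\ref{eq:prod}). Since $l$ is odd, $\zeta=q^{2j+1}$
runs over all the $l$-th roots of unity. Therefore
\[
\kappa^{2l}y_1x_1=\prod_{\zeta^l=1}(\xi-\zeta k_1)
(1-\zeta^{-1}k_1^{-1}\xi^{-1})=(\xi^l-z_1)(1-z_1^{-1}\xi^{-l}),
\]
and it remains to expand the product. \qed

\section{Projection on the even subalgebra\label{sect:proj}}

Consider the left ideal $\cL=\cU e_2+\cU e_3$. By (\ref{eq:ext}), it is spanned
by the PBW monomials that contain $e_2$ or $e_3$, so that $\cU_0\cap\cL=0$. It
is stable under right multiplication by the $k_i^{\pm1}$, and also by $e_1$ and
$f_1$, because
\[
e_2e_1=q(e_1e_2-e_3),\quad e_3e_1=q^{-1}e_1e_3,\quad
e_2f_1=f_1e_2,\quad e_3f_1=f_1e_3-e_2k_1^{-1}.
\]
Thus $\cL\,\cU_0\subset\cL$. It follows that $\cU_0\oplus\cL$ is a subalgebra
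of $\cU$, and that the projection
\[
\pi:\ \cU_0\oplus\cL\longrightarrow\cU_0
\]
is a homomorphism of algebras with kernel $\cL$.

\begin{lemma}\label{lem:key}
The only two-sided ideal of $\cU$ contained in $\cL$ is $0$. In particular, a
central element of $\cU$ which lies in $\cL$ is zero.
\end{lemma}
{\bf Proof:} Let $E=e_2e_3$ and $F=f_3f_2$. Using (\ref{eq:odd}), we compute
modulo $\cL$:
\[
EF=e_2[h_1+h_2]f_2-e_2f_3\,e_3f_2
\equiv e_2f_2\,[h_1+h_2+1]-e_2f_3\,k_2e_1\equiv D .
\]
So $EF$ belongs to $\cU_0\oplus\cL$, and $\pi(EF)=D\neq0$.

Suppose that a two-sided ideal $I\subset\cL$ has a non-zero element. Multiply
it on the left by $f_2$ or $f_3$ for as long as this can be done without
getting zero, and then likewise on the right by $e_2$ or $e_3$. By
(\ref{eq:ext}), there are at most two steps on each side. We reach a non-zero
$u\in I$ with
\[
f_2u=f_3u=0,\qquad ue_2=ue_3=0 .
\]
In the PBW basis, these equations say that every monomial of $u$ contains all
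of $f_2$, $f_3$, $e_3$, $e_2$. Hence $u=FaE$ with $0\neq a\in\cU_0$. Since
$EuF\in I\subset\cL$,
\[
0=\pi(EuF)=\pi\big((EF)\,a\,(EF)\big)=DaD ,
\]
which is impossible in the domain $\cU_0$.

Finally, if $z\in\cL$ is central, then $\cU z$ is a two-sided ideal contained
in $\cL$, so $z=0$. \qed

\medskip
{\em Remark 1:} although we do not need them, Lemma \ref{lem:key} also yields
complete sets of representations in the sense of \cite{AAB}. Take any family of
$\cU_0$-modules $V$ whose annihilators intersect in $0$. The elements of $\cU$
that kill all the induced modules
$(\cU/\cL)\otimes_{\cU_0}V=V\oplus f_2V\oplus f_3V\oplus FV$ form a two-sided
ideal. Acting on the summands $V$ shows that this ideal lies in $\cL$, so it is
zero.

\section{Proof of the relations\label{sect:proof}}

The elements $z_i^{\pm1}$, $x_1$ and $y_1$ lie in $\cU_0$ and are fixed by
$\pi$. By (\ref{eq:cas}) and (\ref{eq:D}), the $\cC_p$ lie in
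$\cU_0\oplus\cL$, and
\begin{equation}
\pi(\cC_p)=t^{p-1}c,\qquad\text{where}\quad t=K^2,\quad c=K\Omega-1-K^2 .
\label{eq:image}
\end{equation}
A polynomial in all these elements is central. By Lemma \ref{lem:key}, it
vanishes if and only if its image under $\pi$ does.

\subsection{The relations hold}

Relations (\ref{eq:R1}) and (\ref{eq:R2}) are immediate from (\ref{eq:image}),
since $K^l=z_1z_2^2$ and $t^l=z_1^2z_2^4$.

For (\ref{eq:R3}) we need the value of $\cP_l(c,tc,\dots,t^{l-1}c)$. It is
stated, in other variables, in \cite[section 7]{AAB}. We derive it from the
logarithmic generating function of power sums, which is also used in
\cite{AB1}. With $X$ a formal variable,
\[
\frac{(1-K\xi X)(1-K\xi^{-1}X)}{(1-X)(1-tX)}=1-\frac{cX}{(1-X)(1-tX)} .
\]
Taking $-\log$ of both sides gives
\[
\sum_{j\geq1}\Big(K^j(\xi^j+\xi^{-j})-1-t^j\Big)\frac{X^j}{j}
=\sum_{n\geq0}\frac{1}{n+1}\,\frac{(cX)^{n+1}}{(1-tX)^{n+1}(1-X)^{n+1}} .
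\]
We expand with $(1-Y)^{-n-1}=\sum_{i\geq0}\binom{n+i}{n}Y^i$ and compare the
coefficients of $X^l$:
\begin{equation}
K^l(\xi^l+\xi^{-l})-1-t^l=
\sum_{\substack{m\geq1,\ n\geq0\\ m+n\leq l}}
\frac{l}{n+1}\binom{m+n-1}{n}\binom{l-m}{n}\,t^{m-1}c^{n+1}.
\label{eq:binom}
\end{equation}
The terms with $m=1$ add up to $\sum_n\binom{l}{n+1}c^{n+1}=(c+1)^l-1$. For
$m\geq2$ we have
$\frac1{n+1}\binom{m+n-1}{n}=\frac1{m-1}\binom{m+n-1}{n+1}$. So the right hand
side of (\ref{eq:binom}) is $\pi\big(\cP_l(\cC_1,\dots,\cC_l)\big)$. By Lemma
\ref{lem:gl2}, the left hand side is
\[
z_1z_2^2\big(z_1+z_1^{-1}+\kappa^{2l}y_1x_1\big)-1-z_1^2z_2^4
=(1-z_1^2z_2^2)(z_2^2-1)+\kappa^{2l}z_1z_2^2\,y_1x_1 .
\]
This proves (\ref{eq:R3}).

\subsection{There are no other relations}

Take a polynomial in the symbols $z_1^{\pm1}$, $z_2^{\pm1}$, $x_1$, $y_1$,
$\cC_p$. Relation (\ref{eq:R3}) eliminates every product $y_1x_1$. Relation
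(\ref{eq:R1}) turns every non-empty product of Casimir operators into some
$\cC_m\cC_1^n$, and (\ref{eq:R2}) brings $m$ into $\{1,\dots,l\}$. We are left
with a linear combination of the monomials
\[
w\,z_1^iz_2^j\qquad\text{and}\qquad w\,z_1^iz_2^j\,\cC_m\cC_1^n
\qquad(i,j\in\ZZ,\ \ 1\leq m\leq l,\ \ n\geq0),
\]
where $w\in\{1,x_1,y_1,x_1^2,y_1^2,\dots\}$. It is enough to show that their
images under $\pi$, namely $w\,z_1^iz_2^j$ and
$w\,z_1^iz_2^j\,t^{m-1}c^{n+1}$, are linearly independent.

Grade $\cU_0$ by giving $e_1$, $f_1$, $k_i$ the degrees $1$, $-1$, $0$.
Distinct $w$ have distinct degrees, and the other factors have degree $0$. We
may therefore fix $w$, and cancel it since $\cU_0$ is a domain. Next, the
powers of $c$ are linearly independent over $\cH$, because $c$ has degree one
in $\Omega$. We may therefore fix the power of $c$. Finally,
$z_1^iz_2^jt^{m-1}$ is a non-zero multiple of $k_1^{li+2m-2}k_2^{lj+4m-4}$. As
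$l$ is odd, the first exponent modulo $l$ determines $m$, and then the two
exponents determine $i$ and $j$. These monomials are thus distinct, and
Proposition \ref{prop:main} is proved. \qed

\medskip
{\em Remark 2:} no relation is hidden by allowing $z_1^{-1}$ and $z_2^{-1}$.
Let $A$ be the ring of ordinary polynomials in the symbols $z_1$, $z_2$, $x_1$,
$y_1$, $\cC_p$, taken modulo (\ref{eq:R1}) and (\ref{eq:R2}) and graded by the
degree in the $\cC_p$. For $d\geq1$, the map
$\cC_{p_1}\cdots\cC_{p_d}\mapsto T^{p_1+\dots+p_d}$ identifies $A_d$ with
$\CC[z_1,z_2,x_1,y_1,T^{\pm1}]/(T^l-z_1^2z_2^4)$, where the $z_i$ are already
invertible. So inverting them only enlarges $A_0$. If $G\in A$ vanishes in
$\cU$, we have shown that $G=QR$, where $Q\in A[z_1^{-1},z_2^{-1}]$ and $R$ is
the difference of the two sides of (\ref{eq:R3}). In degree zero,
$G_0=Q_0R_0$, and neither $z_1$ nor $z_2$ divides $R_0$. Hence $Q_0$ is an
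ordinary polynomial, and $Q\in A$.

\appendix
\section*{Appendix: Normalisation of the main relation}

The Casimir operators of \cite{AAB} are $\cC'_p=-q^{1-2p}\cC_p$. Relations
(\ref{eq:R1}) and (\ref{eq:R2}) are unchanged by this rescaling, and
(\ref{eq:R3}) reads
\[
\cP_l(-q\,\cC'_1,\,-q^3\cC'_2,\,\dots,\,-q^{2l-1}\cC'_l)
=(1-z_1^2z_2^2)(z_2^2-1)+\kappa^{2l}z_1z_2^2\,y_1x_1 .
\]
The formula printed in the arXiv version of \cite{AAB}, with the same
polynomial $\cP_l$, is
\[
\cP_l(\cC'_1,\dots,\cC'_l)
=(1-z_1^2z_2^2)(z_2^2-1)-\kappa^{2l}z_1^2z_2^4\,y_1x_1 .
\]
To see that it has to be corrected, apply $\pi$. By (\ref{eq:prod}) and
$\pi(\cC'_p)=q^{1-2p}K^{2p-2}(1+K^2-K\Omega)$, both sides become polynomials in
the independent variables $k_2$ and $\Omega$ over $\CC[k_1^{\pm1}]$.
\begin{itemize}
\item At $k_2=0$, the left hand side is $(1+q^{-1})^l-1$ and the right hand
side is $-1$. The polynomial $\cP_l$ belongs with the normalisation of
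\cite{ACF}, which is the one used in (\ref{eq:cas}).
\item The coefficient of $\Omega^l$ is $-z_1z_2^2$ on the left and
$-z_1^2z_2^4$ on the right. The factor $z_1z_2^2$ is also the one produced by
the computation in \cite[section 7]{AAB}.
\end{itemize}

\end{document}
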